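# Reducing the residue field by mapping cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Celikbas, Dey, Kobayashi and Matsui proved that the residue field of a local ring $S$ has finite reducing projective dimension, provided that this field is infinite and $\widehat S$ is a quotient of a Cohen–Macaulay local ring of minimal multiplicity by a regular sequence. We give a short proof that constructs the reducing sequence directly over $S$. Its only lemma is a form of the horseshoe lemma. We also remove the hypothesis on the residue field, and show that the conclusion can fail for general local rings.

## 1. Introduction

Rings are commutative and Noetherian. Let $(S,\mathfrak n,k)$ be a local ring and $M$ a finitely generated $S$-module. Write $M^a$ for the direct sum of $a$ copies of $M$, and $\Omega^tM$ for the $t$-th syzygy in a minimal free resolution of $M$, with $\Omega^0M=M$.

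The *reducing projective dimension* $\operatorname{red-pd}_SM$ is the infimum of the integers $r\ge0$ for which there are exact sequences
$$0\to K_{i-1}^{a_i}\to K_i\to(\Omega^{t_i}K_{i-1})^{b_i}\to0\qquad(1\le i\le r)$$
with $a_i,b_i\ge1$, $t_i\ge0$, $K_0=M$ and $\operatorname{pd}_SK_r<\infty$. The notion is due to Araya and Celikbas [1], following Bergh [3]. As in [5], we use the version of Araya and Takahashi [2], which allows $t_i=0$.

A Cohen–Macaulay local ring $R$ has *minimal multiplicity* if $e(R)=\operatorname{edim}R-\dim R+1$.

**Theorem** (Celikbas–Dey–Kobayashi–Matsui [5, Theorem 1.2]). *Let $(S,\mathfrak n,k)$ be a local ring with $k$ infinite. Suppose that $\widehat S=R/(x_1,\dots,x_n)$, where $(R,\mathfrak m)$ is a Cohen–Macaulay local ring of minimal multiplicity and $x_1,\dots,x_n\in\mathfrak m$ is an $R$-regular sequence. Then $\operatorname{red-pd}_Sk\le n+1$.*

The statement in [5] asserts finiteness. The bound $n+1$ is implicit in its proof.

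### The known proof

The only proof of the full theorem that I know is the original one. It moves reducing sequences between modules and between rings, using five results, each proved by its own induction:

1. Tor-independent base change [5, Proposition 3.1].
2. Cancellation of free summands [5, Proposition 3.8], whose proof occupies Section 4 of [5].
3. Passage to the quotient by a regular sequence [5, Proposition 3.9].
4. Passage to syzygies [5, Theorem 3.11].
5. Descent from the completion [5, Proposition 3.15].

It also uses a comparison of syzygies over different rings [5, 2.9(iii)].

### What is new

The proof in Section 2 needs none of these results. We write down $n+1$ exact triangles of complexes over $\widehat S$, restrict scalars to $S$, and only then take syzygies. Since all syzygies are taken over $S$, there is nothing to compare and nothing to descend. Each module is built as an extension of exactly the required form, so there are no free summands to cancel.

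The ingredients are elementary. The sequence (1) below is also the starting point of [5, 2.12 and 2.15], and we reprove it. The triangle (2) is the classical change-of-rings triangle for a nonzerodivisor (compare [7]); [5, 2.10] is a counterpart for modules. The contribution is the direct construction of the reducing sequence from these two ingredients.

Section 3 contains three complements, none of which is needed for the theorem. The field $k$ may be finite. The theorem holds for the stricter definition of [1]. Finally, [5, Question 1.1], which asks whether $\operatorname{red-pd}_Sk$ is finite for every local ring, has a negative answer.

## 2. The proof

Complexes are indexed homologically, with $X[t]_j=X_{j-t}$. We write $\mathsf D(S)$ for the derived category of all $S$-modules, and use only its basic properties [8, Chapter 10].

A *resolution* of $X\in\mathsf D(S)$ will mean a complex
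$$F=(\cdots\to F_1\to F_0\to0)$$
of finitely generated free $S$-modules that is isomorphic to $X$ in $\mathsf D(S)$. Put $C_s(F)=\operatorname{coker}(\partial\colon F_{s+1}\to F_s)$.

We call $M$ an *$s$-syzygy of $X$* if $H_j(X)=0$ for all $j>s$ and $M\cong C_s(F)$ for some resolution $F$ of $X$. In that case $M$ is finitely generated, and $\cdots\to F_{s+1}\to F_s$ is a free resolution of $M$.

**Lemma.** *Let $X^a[t]\to Y\to X^b\to$ be an exact triangle in $\mathsf D(S)$, where $t\in\{0,1\}$. Let $M$ be an $s$-syzygy of $X$. Then $Y$ has an $(s+t)$-syzygy $N$ that fits in an exact sequence*
$$0\to M^a\to N\to(\Omega^tM)^b\to0.$$

*Proof.* Write $M=C_s(F)$. If the matrix of $F_{s+1}\to F_s$ has a unit entry, then $F$ has a direct summand $S\xrightarrow{1}S$ in degrees $s+1$ and $s$. Deleting it leaves a resolution of $X$ with the same $C_s$. So we may assume that $\partial F_{s+1}\subseteq\mathfrak nF_s$. Since $H_{s+1}(F)=0$, we then have $C_{s+1}(F)\cong\partial F_{s+1}=\Omega M$. Thus $C_{s+t}(F)\cong\Omega^tM$ for both values of $t$.

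As $F$ is a bounded below complex of free modules, the connecting morphism $X^b[-1]\to X^a[t]$ is represented by a chain map $F^b[-1]\to F^a[t]$. Its mapping cone $G$ is a resolution of $Y$, and there is an exact sequence of complexes
$$0\to F^a[t]\to G\to F^b\to0.$$
The outer complexes have no homology above degree $s+t$, so neither does $G$. Discard all terms of degree less than $s+t$ and take homology. This gives the exact sequence
$$0\to C_s(F)^a\to C_{s+t}(G)\to C_{s+t}(F)^b\to0.$$
Take $N=C_{s+t}(G)$. ∎

### Proof of the theorem

**Step 1: an exact sequence over $R$.** Let $d=\dim R$. Since $k$ is infinite, $\mathfrak m$ has a reduction $\mathfrak q$ generated by $d$ elements. Since $R$ is Cohen–Macaulay, these elements form a regular sequence and $\ell(R/\mathfrak q)=e(R)$; see [4, §§4.6–4.7]. Hence
$$\ell(R/\mathfrak q)=1+\operatorname{edim}R-d\le\ell\big(R/(\mathfrak q+\mathfrak m^2)\big),$$
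which forces $\mathfrak m^2\subseteq\mathfrak q$. So there is an exact sequence of $R$-modules
$$0\to k^a\to A\to k^b\to0,\qquad a,b\ge1,\quad\operatorname{pd}_RA<\infty.\tag{1}$$
Indeed, if $\mathfrak q\ne\mathfrak m$, take $A=R/\mathfrak q$ with its submodule $\mathfrak m/\mathfrak q$. If $\mathfrak q=\mathfrak m$, take $A=k^2$.

**Step 2: triangles over $\widehat S$.** For $0\le i\le n$ put $R_i=R/(x_1,\dots,x_{n-i})$, so that $R_0=\widehat S$ and $R_n=R$. Define
$$X_i=\widehat S\otimes^{\mathbf L}_{R_i}k\quad(0\le i\le n),\qquad X_{n+1}=\widehat S\otimes^{\mathbf L}_RA.$$
In particular, $X_0=k$.

Let $1\le i\le n$. The ring $R_{i-1}$ is the quotient of $R_i$ by one nonzerodivisor in its maximal ideal. Therefore $\operatorname{Tor}^{R_i}_j(R_{i-1},k)$ is $k$ for $j=0,1$ and is zero otherwise. Truncation gives an exact triangle in $\mathsf D(R_{i-1})$:
$$k[1]\to R_{i-1}\otimes^{\mathbf L}_{R_i}k\to k\to.\tag{2}$$
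Apply $\widehat S\otimes^{\mathbf L}_{R_{i-1}}-$ to (2) and $\widehat S\otimes^{\mathbf L}_R-$ to (1). We obtain exact triangles
$$X_{i-1}[1]\to X_i\to X_{i-1}\to\quad(1\le i\le n),\qquad X_n^a\to X_{n+1}\to X_n^b\to.\tag{3}$$

**Step 3: syzygies over $S$.** Regard (3) as triangles in $\mathsf D(S)$, by restriction of scalars. The module $K_0=k$ is a $0$-syzygy of $X_0$. Apply the lemma to the triangles in turn. It gives an $i$-syzygy $K_i$ of $X_i$ for $1\le i\le n$, an $n$-syzygy $K_{n+1}$ of $X_{n+1}$, and exact sequences of finitely generated $S$-modules
$$0\to K_{i-1}\to K_i\to\Omega K_{i-1}\to0\quad(1\le i\le n),\qquad 0\to K_n^a\to K_{n+1}\to K_n^b\to0.$$

It remains to see that $\operatorname{pd}_SK_{n+1}<\infty$. Let $P$ be a finite free resolution of $A$ over $R$. Then $X_{n+1}\cong\widehat S\otimes_RP$, which is a bounded complex of flat $S$-modules. Since $K_{n+1}$ is an $n$-syzygy of $X_{n+1}$, it follows that
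$$\operatorname{Tor}^S_j(k,K_{n+1})\cong H_{n+j}\big(k\otimes^{\mathbf L}_SX_{n+1}\big)=0\qquad\text{for }j\gg0.$$
Hence $\operatorname{pd}_SK_{n+1}<\infty$, and $\operatorname{red-pd}_Sk\le n+1$. ∎

## 3. Complements

Steps 2 and 3 work for any local ring $R$ that admits a sequence (1). The other hypotheses on $R$ and $k$ were used only in Step 1.

**Proposition 1.** *The theorem also holds when $k$ is finite.*

*Proof.* It suffices to construct (1). If $R$ is regular, take $A=k^2$. Assume that $R$ is not regular, and let $\Gamma=\operatorname{gr}_{\mathfrak m}R$.

By graded Noether normalization [4, Theorem 1.5.17], the algebra $\Gamma\otimes_k\bar k$ has a system of parameters consisting of $d$ linear forms. These forms are defined over a finite extension $k'$ of $k$. Write $k'=k[T]/(\bar f)$ with $f\in R[T]$ monic, and put $R'=R[T]/(f)$.

The ring $R'$ is finite and free over $R$. It is local, with maximal ideal $\mathfrak m'=\mathfrak mR'$ and associated graded ring $\Gamma\otimes_kk'$. So it is Cohen–Macaulay, and has the same dimension, embedding dimension and multiplicity as $R$.

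Let $\mathfrak q\subseteq\mathfrak m'$ be generated by lifts of the $d$ linear forms. For $j\gg0$ we have
$$(\mathfrak m')^{j+1}=\mathfrak q(\mathfrak m')^j+(\mathfrak m')^{j+2},$$
so $\mathfrak q$ is a reduction of $\mathfrak m'$ by Nakayama's lemma. The length count in Step 1 gives $(\mathfrak m')^2\subseteq\mathfrak q$. Also $\mathfrak q\ne\mathfrak m'$, because $R'$ is not regular. Thus the outer terms of
$$0\to\mathfrak m'/\mathfrak q\to R'/\mathfrak q\to k'\to0$$
are nonzero finite-dimensional $k$-vector spaces. The Koszul complex on the $d$ generators of $\mathfrak q$ is a finite free resolution of $R'/\mathfrak q$ over $R'$, and hence over $R$. This gives (1). ∎

The original definition in [1] requires $t_i\ge1$. The sequence (1) does not meet this requirement, as noted in [5, Remark 2.13]. Our proof adapts to it.

**Proposition 2.** *In the theorem and in Proposition 1, one can take $t_1=\dots=t_{n+1}=1$.*

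*Proof.* The connecting morphism $\delta\colon k^b\to k^a[1]$ of (1) has cone $A[1]$. This is a perfect complex over $R$, that is, it is isomorphic in $\mathsf D(R)$ to a bounded complex of finitely generated free modules. By the octahedral axiom, the composite
$$k^{b^2}\xrightarrow{\ \delta^{\oplus b}\ }k^{ab}[1]\xrightarrow{\ \delta[1]^{\oplus a}\ }k^{a^2}[2]$$
also has a perfect cone. So there is an exact triangle $k^{a^2}[1]\to B\to k^{b^2}\to$ in $\mathsf D(R)$ with $B$ perfect.

Use this triangle in place of (1), with $X_{n+1}=\widehat S\otimes^{\mathbf L}_RB$. The last application of the lemma now has $t=1$, and produces an $(n+1)$-syzygy $K_{n+1}$ of $X_{n+1}$. The complex $X_{n+1}$ is again isomorphic to a bounded complex of flat $S$-modules, so $\operatorname{pd}_SK_{n+1}<\infty$ as in Step 3. ∎

Finally, some hypothesis on $S$ is necessary. The following example answers [5, Question 1.1], which is also recorded as open in [6]. I have not seen this observation in the literature.

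**Proposition 3.** *Let $S=k[[x,y]]/(x^2,xy)$, where $k$ is any field. Every finitely generated $S$-module of infinite projective dimension has infinite reducing projective dimension. In particular, $\operatorname{red-pd}_Sk=\infty$.*

*Proof.* Put $V=S/(x)=k[[y]]$. Then
$$\Omega k=xS\oplus yS\cong k\oplus V,\qquad\Omega V=xS\cong k.$$
Hence $\Omega^2L\cong\Omega L\oplus L$ whenever $L$ is a finite direct sum of copies of $k$ and $V$.

Let $M$ be finitely generated with $\operatorname{pd}_SM=\infty$. The module $\Omega M$ embeds in a finite direct sum of copies of $\mathfrak n\cong k\oplus V$. So it is a finitely generated module over the discrete valuation ring $V$, and its torsion is killed by $y$. It is therefore a direct sum of copies of $k$ and $V$.

It follows that the Betti numbers $\beta_j$ of $M$ satisfy $\beta_{j+2}=\beta_{j+1}+\beta_j$ for $j\ge1$. They are all positive, so $\beta_{j+1}/\beta_j$ tends to $\varphi=(1+\sqrt5)/2$.

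Suppose that $0\to M^a\to N\to(\Omega^tM)^b\to0$ is exact, with $a,b\ge1$, $t\ge0$ and $\operatorname{pd}_SN<\infty$. The long exact sequence of $\operatorname{Tor}^S(k,-)$ gives $a\beta_j=b\beta_{j+t+1}$ for $j\gg0$. Hence $\varphi^{t+1}=a/b$. But no positive power of $\varphi$ is rational, since the Galois conjugate $-1/\varphi$ of $\varphi$ has a different absolute value.

Thus every such extension $N$ has infinite projective dimension. By induction, no chain of these extensions starting from $M$ reaches a module of finite projective dimension. This applies to $M=k$, because $S$ is not regular. ∎
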